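\documentclass[aps,prd,amsmath,amssymb,nofootinbib,preprint]{revtex4-1}

\newcommand{\pa}{\partial}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}

\title{Decoupling in the running of the Cosmological Constant\\ to all orders in the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the running vacuum energy through the response of a quantum field theory to the curvature of de Sitter space. Its one-loop beta function is computed in the Standard Model, including the Higgs condensate, exactly in the curvature and in the non-minimal coupling. It tends to the $\MSb$ beta function in the ultraviolet, and a particle of mass $M$ decouples from it as $\mu^6/M^2$. The $\mu^2M^2$ and $\mu^4$ terms of the formula of Antipin and Meli\'c are absent. We prove that they are absent in every scheme that is linear in the de Sitter free energy at curvatures of order $\mu^2$ and has a finite ultraviolet limit, so that no Veltman-type constraint on the spectrum is needed. For momentum subtraction in flat space we obtain a non-perturbative beta function, which is non-negative and obeys a two-sided $\mu^6$ decoupling bound. We also show that the flat-space graviton two-point function cannot reproduce the $\MSb$ limit for all fields at once.
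\end{abstract}

\maketitle

\section{Introduction}

The energy density behind the present accelerated expansion, $\rho_{phys}\sim10^{-47}\,{\rm GeV}^4$, is tiny compared with the contributions made to it by the Standard Model (SM). Whether the necessary cancellation, once arranged at one scale, survives at another depends on the renormalization group (RG) running of the Cosmological Constant (CC). To set up the problem, consider the SM on a classical background, with Euclidean action
\begin{equation}
S=\int d^4x\sqrt g\,\Big\{\mathcal L_{SM}+\tfrac12\xi R\phi^2+\rho_{vac}-\kappa_{vac}R+\dots\Big\},\qquad
V(\phi)=-\tfrac12m^2\phi^2+\tfrac18\lambda\phi^4 .
\label{action}
\end{equation}
Here $V$ is the Higgs potential contained in $\mathcal L_{SM}$, $\kappa_{vac}=1/(16\pi G_{vac})$, and the dots are terms quadratic in the curvature. The Higgs condensate adds $\rho_{ind}=-m^4/(2\lambda)$ to the vacuum energy. In the $\MSb$ scheme, with scale $\bar\mu$, the sum runs at one loop as
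\begin{equation}
\bar\mu\,\frac{\pa(\rho_{vac}+\rho_{ind})}{\pa\bar\mu}=\sum_i\frac{n_iM_i^4}{32\pi^2},
\label{MS}
\end{equation}
with $n_i=6,3,-12,1$ for the $W$, $Z$, top quark and Higgs boson \cite{AM}.

Equation (\ref{MS}) does not show the decoupling of heavy particles \cite{AC}, for which one needs a mass-dependent scheme. Following \cite{SS,Babic}, Antipin and Meli\'c \cite{AM} proposed the beta function
\begin{equation}
\beta_{\rm AM}=\sum_i\frac{n_iM_i^4}{32\pi^2}\int_0^1\frac{x(1-x)\mu^2\,dx}{M_i^2+x(1-x)\mu^2}
\;\xrightarrow{\ \mu\ll M_i\ }\;\frac{\mu^2}{192\pi^2}\sum_in_iM_i^2+\mathcal O(\mu^4),
\label{AM}
\end{equation}
and extended it to first order in $R$. It tends to (\ref{MS}) in the ultraviolet (UV), but in the infrared (IR) it grows with the heavy masses. Demanding that this term cancel gives a constraint on the spectrum, which in massless theories is the Veltman condition. The kernel in (\ref{AM}) comes from the Higgs self-energy. It is assigned to the vacuum diagram by prescription, since that diagram carries no external momentum.

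Deriving the running from a gravitational observable has proved difficult. Gorbar and Shapiro \cite{GS} could not extract the beta function of the CC from the flat-space graviton two-point function, and called for a calculation on a curved background. Momentum subtraction has since been extended to the Newton constant \cite{FV}. For the CC, Donoghue \cite{Don} found that the momentum dependence at order $M^4$ belongs to a different, non-local operator, and Mottola \cite{Mot} has recently stressed that the CC term itself has none. Ferreiro and Navarro-Salas \cite{FN} introduced an auxiliary mass into the DeWitt--Schwinger subtraction and obtained $\mu^6/[16\pi^2(M^2+\mu^2)]$ for a complex scalar. This decouples as $\mu^6/M^2$, but in the UV it grows as $\mu^4$ instead of tending to (\ref{MS}). Terms of order $M^2H^2$, with $H$ the Hubble rate, appear in other approaches \cite{Mark,RVM}. To our knowledge, no beta function derived from an observable has been shown both to tend to (\ref{MS}) and to vanish for $M\to\infty$.

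We obtain three results:
\begin{itemize}
\item a beta function with both properties, Eq.~(\ref{master}). It is derived from the de Sitter partition function, covers spins $0$, $\frac12$ and $1$ and the Higgs condensate, and at one loop is exact in $R$ and $\xi$;
\item a proof that, in a general class of schemes based on this observable, a finite UV limit forces $\mu^6/M^2$ decoupling, Eq.~(\ref{universal});
\item a momentum-subtraction beta function valid beyond perturbation theory, Eq.~(\ref{MOM}), together with a proof that flat-space schemes of this kind cannot reproduce (\ref{MS}).
\end{itemize}
The tools are known. One-loop determinants in de Sitter space have a long history \cite{DC,Allen,MNRS}. The link between the RG and rescalings of the metric goes back to \cite{NP}. The idea of removing local terms with a differential operator in the radius comes from work on entanglement entropy and sphere free energies \cite{LM,BCS,GKNW}. The spectral representation of the stress tensor is that of \cite{CFL}, and a related dispersion relation is used for induced gravity \cite{Adler}.

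Section~\ref{sphere} introduces the scheme and treats a single field. Section~\ref{SM} deals with the SM and with the dependence on the scheme, and Sec.~\ref{massless} with massless theories. Flat space is the subject of Sec.~\ref{flat}, and we conclude in Sec.~\ref{concl}. Two appendices contain the technical steps.

\section{RG running of the Cosmological Constant on the sphere}\label{sphere}

\subsection{Renormalization condition}

Euclidean de Sitter space is a four-sphere of radius $1/H$. We write
\begin{equation}
u=H^{-2},\qquad R=\frac{12}{u},\qquad {\rm Vol}=\frac{8\pi^2}{3}u^2,\qquad D=u\frac{d}{du}.
\end{equation}
Let $F(u)=-\log Z$ be the renormalized free energy of the theory (\ref{action}). It depends neither on $\bar\mu$ nor on the gauge. Its derivative is the integrated trace of the stress tensor, and $DF=0$ is the semiclassical Friedmann equation. We keep $u$ arbitrary and use it as the probe.

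The gravitational terms in (\ref{action}) contribute $\frac{8\pi^2}{3}\rho_{vac}u^2-32\pi^2\kappa_{vac}u+{\rm const}$ to $F$, and loops multiply each power of $u$ by a logarithm. To isolate the CC at $H=\mu$, we match $F$ and its first four derivatives to a combination of $u^2$, $u$, $u\log u$, $1$ and $\log u$, and read off the coefficient of the volume. Since $D^2(D-1)^2$ annihilates the last four functions, this gives the first of the conditions
\begin{equation}
\rho(\mu)=\frac{3}{32\pi^2u^2}\,D^2(D-1)^2F\,\Big|_{u=1/\mu^2},\qquad
\kappa(\mu)=-\frac{1}{32\pi^2u}\,D^2(D-2)^2F\,\Big|_{u=1/\mu^2}.
\label{def}
\end{equation}
The second is its analogue for the Einstein term. The quantity $\rho(\mu)$ is the total vacuum energy, with no separation into vacuum and induced parts.

Using $\mu\,\pa_\mu=-2D$ and $Du^{-k}=u^{-k}(D-k)$, we find the beta functions
\begin{equation}
\beta_\rho=-\frac{3}{16\pi^2u^2}\,D(D-1)J,\qquad
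\beta_\kappa=\frac{1}{16\pi^2u}\,D(D-2)J,
\label{betas}
\end{equation}
where $J=D(D-1)(D-2)F=u^3F'''(u)$. Adding to $F$ any combination of
\begin{equation}
1,\quad u,\quad u^2,\quad \log u
\label{trivial}
\end{equation}
shifts $J$ by a constant and leaves (\ref{betas}) unchanged. The gravitational counterterms and the trace anomaly of free massless fields therefore drop out.

\subsection{Contribution of a single field}

Consider a field with squared mass $M^2+cH^2$ and put $z=M^2u$. A free scalar has $c=12\xi$, and a free fermion or vector has $c=0$. The Higgs condensate will produce other values. The spectra on $S^4$ are as follows \cite{RO,CH}, with eigenvalues in units of $1/u$.
\begin{itemize}
\item The scalar Laplacian has eigenvalues $l(l+3)$, $l\ge0$, with multiplicity $(l+1)(l+2)(2l+3)/6$.
\item The squared Dirac operator has eigenvalues $(l+2)^2$, $l\ge0$, with multiplicity $4(l+1)(l+2)(l+3)/3$.
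\item The Maxwell operator on transverse vectors has eigenvalues $(l+1)(l+2)$, $l\geq1$, with multiplicity $l(l+3)(2l+3)/2$.
\end{itemize}
Setting $\nu=l+\frac32$ for bosons and $\nu=l+2$ for fermions, all three cases take the form
\begin{equation}
F=\frac12\sum_{\nu=a,a+1,\dots}d_\nu\log\frac{e_\nu+z}{\bar\mu^2u},\qquad
d_\nu=\frac n3\,\nu(\nu^2-b),\qquad e_\nu=\nu^2+q,
\label{det}
\end{equation}
with the parameters of Table~\ref{tab}. Terms with $d_\nu=0$ are omitted. For the vector, the sum includes an extra term $\nu=\frac12$, with $d_\nu=-1$ and $e_\nu=c$. It comes from the constant Goldstone mode, as shown in Sec.~\ref{cond}.

\begin{table}[h]
\caption{\label{tab}Parameters of the determinant (\ref{det}) and the IR coefficient $\tau$ of Eq.~(\ref{limits}).}
\begin{tabular}{|l||cccc|l|}
\hline
field & $n$ & $a$ & $b$ & $q$ & \quad$\tau$\\ \hline
real scalar & $1$ & $\ \frac12\ $ & $\ \frac14\ $ & $\ c-\frac94\ $ & $\ c^3-6c^2+\frac{58}{5}c-\frac{148}{21}$\\
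Dirac fermion & $-4$ & $1$ & $1$ & $c$ & $\ c^3+3c^2+\frac{11}{10}c-\frac{31}{210}$\\
massive vector & $3$ & $\frac12$ & $\frac94$ & $c-\frac14$ & $\ c^3+6c^2-\frac{22}{5}c+\frac{20}{21}$\\ \hline
\end{tabular}
\end{table}

We define the sum through $\zeta(s)=\sum_\nu d_\nu(e_\nu+z)^{-s}$. This differs from the $\MSb$ definition by local terms, which are of the type (\ref{trivial}). Then
\begin{equation}
F=-\tfrac12\zeta'(0)-\tfrac12\zeta(0)\log(\bar\mu^2u),\qquad
\zeta(0)=\frac n{12}\big[z^2+2(q+b)z\big]+{\rm const},
\label{zeta}
\end{equation}
where $\zeta(0)$ is computed in Appendix~\ref{appA}. From $\pa_z^3\zeta(s)=-s(s+1)(s+2)\zeta(s+3)$ it follows that the third derivative of $-\frac12\zeta'(0)$ is the convergent sum $\sum_\nu d_\nu(e_\nu+z)^{-3}$. Hence
\begin{equation}
J=\sum_\nu d_\nu Y_\nu^3-\frac n{12}z^2+\frac n{12}(q+b)z+{\rm const},\qquad Y_\nu=\frac{z}{e_\nu+z}.
\label{J}
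\end{equation}
Since $DY=Y(1-Y)$, we have
\begin{equation}
D(D-1)Y^3=6Y^3(1-Y)(1-2Y),\qquad D(D-2)Y^3=3Y^3(1-Y)(1-4Y).
\end{equation}
Inserting (\ref{J}) into (\ref{betas}) gives $\beta_\rho=nM^4\,T_\rho/(32\pi^2)$ and $\beta_\kappa=-nM^2\,T_\kappa/(192\pi^2)$, with the threshold functions
\begin{align}
T_\rho(z)&=1-12z\sum_\nu\nu(\nu^2-b)\,\frac{e_\nu(e_\nu-z)}{(e_\nu+z)^5},\label{Trho}\\
T_\kappa(z)&=q+b-12z^2\sum_\nu\nu(\nu^2-b)\,\frac{e_\nu(e_\nu-3z)}{(e_\nu+z)^5}.\label{Tkappa}
\end{align}
The summands fall off as $\nu^{-3}$, locally uniformly in $z$. Modes with $e_\nu=0$ do not contribute, so there is no singularity at $z=0$.

\subsection{Decoupling effects}

The limit $z=M^2/\mu^2\to\infty$ is best taken in closed form. Define
\begin{equation}
\Psi(w)=\tfrac12\big[\psi(a+i\sqrt w)+\psi(a-i\sqrt w)\big],\qquad
\Phi(z)=(z+q+b)\big[\Psi(z+q)-\tfrac12\log z\big],
\label{Phi}
\end{equation}
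where $\psi$ is the digamma function. In Appendix~\ref{appA} we show that
\begin{equation}
\frac{dF}{dz}=\frac n6\,\Phi(z)+\alpha_1z+\alpha_0+\frac{\alpha_{-1}}{z},\qquad
\Phi(z)\sim\Phi_0+\frac{\Phi_1}{z}-\frac{\tau}{12z^2}+\dots,
\label{closed}
\end{equation}
where the $\alpha_k$ and $\Phi_k$ are constants and $\tau$ is listed in Table~\ref{tab}. The large-$z$ series contains only integer powers and may be differentiated term by term.

The $\alpha_k$ correspond to terms of the type (\ref{trivial}). Using $D(D-1)=z^2\pa_z^2$ in (\ref{def}), the field therefore contributes $nM^4(z^2\Phi')''/(64\pi^2)$ plus a constant to $\rho(\mu)$, and $T_\rho=-z\,(z^2\Phi')'''$. Together with (\ref{Trho}) this gives
\begin{equation}
T_\rho(z)=\begin{cases}1+\mathcal O(z), & \mu\gg M,\\[1mm] \tau/z^3+\mathcal O(z^{-4}), & \mu\ll M.\end{cases}
\label{limits}
\end{equation}
Dimensional analysis allows terms $1/z$ and $1/z^2$, which would give $\mu^2M^2$ and $\mu^4$ in $\beta_\rho$. They vanish for each field separately and for every $c$.

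\section{RG running in the Standard Model}\label{SM}

\subsection{Free energy with the Higgs condensate}\label{cond}

For $\xi R<m^2$ the action (\ref{action}) is minimized by a constant field with $v^2(H)=2(m^2-\xi R)/\lambda$. The classical free energy is
\begin{equation}
F_0=\frac{8\pi^2}{3}\Big[\rho_{vac}u^2-12\kappa_{vac}u-\frac{(m^2u-12\xi)^2}{2\lambda}\Big]+{\rm const}.
\label{F0}
\end{equation}
This is exactly quadratic in $u$. At tree level (\ref{def}) thus gives $\rho=\rho_{vac}+\rho_{ind}$ and $\kappa=\kappa_{vac}-\xi m^2/\lambda$, and neither depends on $\mu$. All squared masses, including that of the Higgs boson, are proportional to $v^2(H)$. They equal $M_i^2+c_iH^2$, where $M_i$ is the flat-space mass and, with $M_H^2=2m^2$,
\begin{equation}
c_i=-24\,\xi\,\frac{M_i^2}{M_H^2}.
\label{ci}
\end{equation}

The one-loop term is the determinant around this solution of the field equations, and we evaluate it in the Landau gauge. The sphere has no harmonic one-forms, and transverse vectors do not mix with the Goldstone fields. The Higgs boson, the massive fermions and the transverse $W$ and $Z$ modes give sums of the form (\ref{det}). The photon, the gluons, the ghosts and the non-constant Goldstone modes are massless. Their eigenvalues scale as $1/u$, so they contribute only multiples of $1$ and $\log u$, as does the volume of the constant gauge transformations.

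There remain the three constant Goldstone modes. They are coordinates on the manifold of minima, a three-sphere of radius $v(H)$. Integrating over it multiplies $Z$ by $[v^2(H)u]^{3/2}$, up to a constant and a power of $u$. Since $v^2(H)u\propto z_i+c_i$, this adds $-\frac12\log(z_i+c_i)$ to $F$ for each of the three massive vectors. That is the term $\nu=\frac12$ in (\ref{det}).

\subsection{Master equation}

Up to terms of the type (\ref{trivial}), $F$ is therefore a sum of the determinants (\ref{det}) over the massive particles. With $z_i=M_i^2/\mu^2$ we obtain
\begin{equation}
\boxed{\;\mu\frac{\pa\rho}{\pa\mu}=\sum_i\frac{n_iM_i^4}{32\pi^2}\Bigg[1-12z_i\sum_{\nu=a_i,a_i+1,\dots}\frac{\nu(\nu^2-b_i)(\nu^2+q_i)(\nu^2+q_i-z_i)}{(\nu^2+q_i+z_i)^5}\Bigg]\;}
\label{master}
\end{equation}
where $n_i$ includes charge and color multiplicities, as in (\ref{MS}), and $a_i,b_i,q_i$ follow from Table~\ref{tab} and Eq.~(\ref{ci}). No expansion in $R$ or $\xi$ has been made. The solution of (\ref{master}) and the running of the Einstein term are
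\begin{equation}
\rho(\mu)=\rho_{phys}+\sum_i\frac{n_iM_i^4}{64\pi^2}\,\big(z^2\Phi'\big)''\Big|_{i},\qquad
\mu\frac{\pa\kappa}{\pa\mu}=-\sum_i\frac{n_iM_i^2}{192\pi^2}\,T_\kappa\Big|_i ,
\label{solution}
\end{equation}
where each term is evaluated with the parameters of particle $i$. The constant $\rho_{phys}=\lim_{u\to\infty}F/{\rm Vol}$ is the vacuum energy of flat space.

For $\xi\le0$ the condensate exists at all curvatures. By (\ref{limits}), Eq.~(\ref{master}) then tends to (\ref{MS}) in the UV, including the part due to $\rho_{ind}$. Likewise $T_\kappa\to q+b$. For a free scalar this gives $\beta_\kappa=-M^2(\xi-\frac16)/(16\pi^2)$, the known $\MSb$ value.

For $\xi>0$ the symmetry is restored at $\xi R=m^2$, and the loop expansion fails close to this point. Above it, (\ref{master}) holds with the sum taken over four real scalars with $M^2=-m^2$ and $c=12\xi$. Its UV limit is then $4m^4/(32\pi^2)$, the $\MSb$ beta function of $\rho_{vac}$ alone, as it should be when the condensate is absent.

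In the broken phase, for $m_{light}\ll\mu\ll M_i$, the two limits in (\ref{limits}) combine into
\begin{equation}
\mu\frac{\pa\rho}{\pa\mu}\simeq\sum_{j\ {\rm light}}\frac{n_jm_j^4}{32\pi^2}+\frac{\mu^6}{32\pi^2}\sum_{i\ {\rm heavy}}\frac{n_i\tau_i}{M_i^2}.
\label{IR}
\end{equation}
For minimal coupling, $\xi=0$, the four heaviest particles contribute
\begin{equation}
\frac{\mu^6}{32\pi^2}\Bigg[\frac{62}{35M_t^2}+\frac{40}{7M_W^2}+\frac{20}{7M_Z^2}-\frac{148}{21M_H^2}\Bigg]+\mathcal O\Big(\frac{\mu^8}{M^4}\Big).
\label{SMIR}
\end{equation}
At the reference scale $\mu=10^{-3}$~eV used in \cite{AM}, this is about $3\times10^{-78}\,{\rm GeV}^4$, far below $\rho_{phys}$. The same particles give about $-1.5\times10^{-22}\,{\rm GeV}^4$ in (\ref{AM}). Among decoupled particles the lightest now matter most. The electron, for example, contributes about $7\times10^{-69}\,{\rm GeV}^4$.

\subsection{Other mass-dependent schemes}

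One may ask whether the absence of $\mu^2M^2$ is special to the condition (\ref{def}). Consider any definition that is linear in the free energy at curvatures of order $\mu^2$,
\begin{equation}
\rho_\omega(\mu)=\frac{3\mu^4}{8\pi^2}\int dt\,\omega(t)\,F(t/\mu^2),\qquad
\hat\omega(k)=\int dt\,\omega(t)\,t^k,\qquad\hat\omega(2)=1.
\label{class}
\end{equation}
Here $\omega$ is a distribution with compact support in $t>0$, and is the same for all theories. This covers derivatives at a point, finite differences and smooth averages. The last condition normalizes the coefficient of $\rho_{vac}$. The scheme acts on powers and logarithms as
\begin{equation}
(A+B\log u)\,u^k\ \longmapsto\ \frac{3\mu^{4-2k}}{8\pi^2}\Big[A\,\hat\omega(k)+B\,\hat\omega'(k)-B\,\hat\omega(k)\log\mu^2\Big].
\label{rule}
\end{equation}
In the expansions below the remainders keep their order under repeated application of $D$. We may therefore apply $\omega$ and $\mu\,\pa_\mu$ term by term.

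We start in the UV, in a phase that is stable there, so that $e_\nu\ge0$. In (\ref{zeta}), $\zeta'(0)$ is analytic at $z=0$, apart from a multiple of $\log z$ if some $e_\nu$ vanishes. Hence
\begin{equation}
F=\sum_{k=0}^2(A_k+B_k\log u)\,u^k+\mathcal O(u^3),\qquad B_2=-\frac1{24}\sum_in_iM_i^4 .
\label{FUV}
\end{equation}
By (\ref{rule}), $\beta_\omega=\mu\,\pa_\mu\rho_\omega$ stays bounded for $\mu\to\infty$ if and only if
\begin{equation}
B_k\,\hat\omega(k)=0\quad\text{and}\quad A_k\,\hat\omega(k)+B_k\,\hat\omega'(k)=0\qquad\text{for }k=0,1.
\end{equation}
For one free Dirac fermion, Eq.~(\ref{zeta0}) gives $B_0=11/180$ and $B_1=M^2/3$, both non-zero. Boundedness in this single theory is therefore equivalent to
\begin{equation}
\hat\omega(0)=\hat\omega'(0)=\hat\omega(1)=\hat\omega'(1)=0.
\label{zeros}
\end{equation}
Given (\ref{zeros}), in each of our theories $\beta_\omega\to-3B_2/(4\pi^2)$, which is (\ref{MS}). The polynomial of lowest degree obeying (\ref{zeros}) and $\hat\omega(2)=1$ is $k^2(k-1)^2/4$, and it corresponds to (\ref{def}).

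In the IR, below all non-zero masses, integration of (\ref{closed}) gives
\begin{equation}
F=\frac{8\pi^2}{3}\rho_{phys}u^2-32\pi^2\kappa_{phys}u+A+B\log u+\frac1{72u}\sum_i\frac{n_i\tau_i}{M_i^2}+\mathcal O(u^{-2}),
\label{FIR}
\end{equation}
where $\kappa_{phys}=1/(16\pi G)$ defines the measured Newton constant. The conditions (\ref{zeros}) remove the second, third and fourth terms. We have thus shown, at one loop, that every scheme (\ref{class}) with a finite UV limit satisfies
\begin{equation}
\boxed{\;\beta_\omega\xrightarrow{\ \mu\to\infty\ }\sum_i\frac{n_iM_i^4}{32\pi^2},\qquad
\beta_\omega=\hat\omega(-1)\,\frac{\mu^6}{32\pi^2}\sum_i\frac{n_i\tau_i}{M_i^2}+\mathcal O(\mu^8)\quad(\mu\to0).\;}
\label{universal}
\end{equation}
At order $\mu^6$ the scheme enters through a single number, which does not depend on the theory.

In particular, no choice of $\omega$ reproduces (\ref{AM}), which is bounded in the UV and has a $\mu^2$ term. If one gives up the UV limit and allows $\hat\omega(1)\ne0$, a $\mu^2$ term does appear in $\beta_\omega$. It equals $-24\,\hat\omega(1)\,\kappa_{phys}\,\mu^2$, so it is a piece of the Einstein term and is independent of the spectrum at fixed $G$. A subtraction prescription outside the class (\ref{class}) may contain $\mu^2\sum_in_iM_i^2$. That term must then be compensated elsewhere in the effective action, because by (\ref{FIR}) the only term of order $H^2$ in $F/{\rm Vol}$ is the measured Einstein term.

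\section{Massless theories}\label{massless}

For $m=0$ the symmetry is broken radiatively \cite{CW}, with $\lambda$ of the order of the fourth power of the gauge and Yukawa couplings. The tree-level and one-loop terms must then be minimized together. At leading order one keeps the loops of $W$, $Z$, $t$ and of any extra scalars, with field-dependent masses $M_i^2=k_i\phi^2$, $k_i>0$, and constant $c_i$. This is the order at which (\ref{AM}) produces the Veltman combination $\sum_in_ik_i$.

Let $y=H^2$, and let $U(\phi,y)$ be the free energy per unit volume at fixed $\phi$. By (\ref{zeta}) and (\ref{closed}), each determinant contributes $y^2$ times the sum of three pieces. The first is a quadratic polynomial in $z_i=k_i\phi^2/y$, with coefficients linear in $\log\phi$. The second is a fixed multiple of $\log z_i$. The third is a function of $1/z_i$ that is smooth at zero. Therefore
\begin{equation}
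U(\phi,y)=\widetilde U(\phi,y)+C\,y^2\log y,
\end{equation}
where $C$ does not depend on $\phi$, and $\widetilde U$ is smooth for $\phi>0$, $y\ge0$.

At the Coleman--Weinberg minimum $\pa_\phi^2\widetilde U(v,0)=M_H^2>0$. By the implicit function theorem the minimum $v(y)$ and the value $\widetilde U(v(y),y)$ are smooth at $y=0$. It follows that $F$ is a combination of the terms (\ref{trivial}) plus a series in $1/u$, and so
\begin{equation}
\mu\frac{\pa\rho}{\pa\mu}=\mathcal O(\mu^6)\qquad\text{for any value of }\sum_in_ik_i .
\end{equation}
The same holds in every scheme obeying (\ref{zeros}). One may still impose the Veltman condition for the sake of the Higgs mass, as in the model with a scalar near $550$~GeV discussed in \cite{AM}. The running of the vacuum energy does not require it.

\section{Flat space and the running beyond one loop}\label{flat}

\subsection{Momentum subtraction}

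If the probe is a momentum, decoupling can be established without the loop expansion. Take $g_{\mu\nu}=(1+\sigma)^2\delta_{\mu\nu}$, for which the Einstein term is exactly quadratic in $\sigma$. Write the quadratic part of $-\log Z$ as
\begin{equation}
6\int\frac{d^4Q}{(2\pi)^4}\,E_0(Q^2)\,|\tilde\sigma(Q)|^2 .
\end{equation}
For constant $\sigma$ the free energy per unit coordinate volume is $\rho_{phys}(1+\sigma)^4$, so $E_0(0)=\rho_{phys}$. The gravitational terms in (\ref{action}) contribute $\rho_{vac}-\kappa_{vac}Q^2+{\rm const}\cdot Q^4$ to $E_0$. Momentum subtraction matches $E_0$ and its first two derivatives at $Q^2=\mu^2$ to a polynomial of this form. Its constant term is
\begin{equation}
\rho_{\rm MOM}(\mu)=E_0-\mu^2E_0'+\tfrac12\mu^4E_0''\qquad\Longrightarrow\qquad
\beta_{\rm MOM}=\mu^6E_0'''(\mu^2).
\label{defMOM}
\end{equation}

The field $\sigma$ couples to the trace $\Theta$ of the stress tensor. Apart from contact terms, $6E_0$ is $-\frac12$ times the connected two-point function of $\Theta$. We assume that the matter theory is unitary and Poincar\'e invariant, and that $E_0$ is continuous at $Q=0$. We also assume that its K\"all\'en--Lehmann representation needs at most three subtractions, contact terms included, as power counting gives in renormalizable theories. Then \cite{CFL}
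\begin{equation}
E_0(Q^2)=-\frac1{12}\int_0^\infty\frac{\Delta_0(s)\,ds}{s+Q^2},\qquad
\Delta_0(P^2)=\sum_{X\ne0}(2\pi)^3\delta^4(P-P_X)\,|\langle X|\Theta|0\rangle|^2\ge0,
\end{equation}
up to a subtraction polynomial of degree two. The polynomial drops out of (\ref{defMOM}), and
\begin{equation}
\boxed{\;\beta_{\rm MOM}(\mu)=\frac{\mu^6}{2}\int_0^\infty\frac{\Delta_0(s)\,ds}{(s+\mu^2)^4}\ \ge\ 0 .\;}
\label{MOM}
\end{equation}

This formula includes all loops, as well as bound states and condensates such as those of QCD. Bosonic and fermionic pairs enter with the same sign, so no relation among masses can make their contributions cancel. Let $\beta_>$ be the part of (\ref{MOM}) due to states with $s\ge s_0$. For $\mu^2\le s_0\le s$ we have $1\le(s+s_0)/(s+\mu^2)\le2$, and hence
\begin{equation}
\Big(\frac{\mu^2}{s_0}\Big)^{3}\beta_>(\sqrt{s_0})\ \le\ \beta_>(\mu)\ \le\ 16\,\Big(\frac{\mu^2}{s_0}\Big)^{3}\beta_>(\sqrt{s_0}) .
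\label{bound}
\end{equation}
Heavy states thus decouple with exactly the sixth power of $\mu$, however strongly they interact.

At one loop and $\xi=0$, the spectral densities of Appendix~\ref{appB} give the counterpart of (\ref{SMIR}),
\begin{equation}
\beta_{\rm MOM}=\frac{\mu^6}{4480\pi^2}\Bigg[\frac{6}{M_t^2}+\frac{18}{M_W^2}+\frac{9}{M_Z^2}+\frac{17}{M_H^2}\Bigg]+\mathcal O\Big(\frac{\mu^8}{M^4}\Big).
\label{SMMOM}
\end{equation}
There is no conflict with \cite{Don,Mot}. The constant $\rho_{phys}$ does not run, and $\rho_{\rm MOM}$ is a way of parametrizing the form factor $E_0$ near $Q^2=\mu^2$.

\subsection{The ultraviolet limit}

Being non-negative, (\ref{MOM}) cannot tend to (\ref{MS}) for a fermion. The graviton two-point function has one more form factor, $E_2$, with a spin-2 spectral density $\Delta_2$. We now show that including it does not help. The parts of $E_0$ and $E_2$ that are independent of the local gravitational couplings are their third derivatives. Consider any beta function linear in them,
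\begin{equation}
\beta(\mu)=\mu^6\sum_{j=0,2}\int dt\,\omega_j(t)\,E_j'''(t\mu^2)=\frac1{\mu^2}\sum_{j=0,2}\int_0^\infty ds\,\Delta_j(s)\,K_j(s/\mu^2).
\label{flatclass}
\end{equation}
The $\omega_j$ are again theory-independent distributions with compact support in $t>0$, so that $|K_j(x)|\le{\rm const}\,(1+x)^{-4}$.

For a free field of mass $M$, the densities in Appendix~\ref{appB} have the form $\Delta_j=C_{j2}s^2+C_{j1}M^2s+C_{j0}M^4$ plus a remainder. The remainder is bounded by ${\rm const}\,M^6/(s+M^2)$ for all $s\ge0$, and contributes $\mathcal O(\mu^{-2}\log\mu)$ to (\ref{flatclass}). The first two terms give multiples of $\mu^4$ and $\mu^2M^2$. The $\mu$-independent term at large $\mu$ is therefore
\begin{equation}
M^4\,(I_0\,C_{00}+I_2\,C_{20}),\qquad I_j=\int_0^\infty K_j(x)\,dx .
\label{const}
\end{equation}

Suppose that (\ref{const}) equals $nM^4/(32\pi^2)$ for scalars of every $\xi$ and for Dirac fermions. For a scalar, $C_{00}$ depends on $\xi$ and $C_{20}$ does not, so $I_0=0$. The ratio of the fermion and scalar terms is then the ratio of their $C_{20}$, which is $-2$. But (\ref{MS}) requires $-4$, a contradiction.

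Thus {\it no scheme of the form (\ref{flatclass}) reproduces the $\MSb$ beta function}, even if the terms that grow with $\mu$ are discarded. The ratio $-2$ was noticed for the non-local $M^4$ operator in \cite{Don}. The argument above shows that the difficulty met in \cite{GS} persists in the whole class (\ref{flatclass}).

\section{Conclusions}\label{concl}

We derived the running of the total vacuum energy from the de Sitter partition function. The one-loop master equation (\ref{master}) includes the Higgs condensate and is exact in the curvature. It joins the $\MSb$ result in the UV to $\mu^6/M^2$ decoupling in the IR. Within the class (\ref{class}) the first property implies the second. The quadratic sensitivity to heavy masses in (\ref{AM}), and the constraint on the spectrum drawn from it, belong to the subtraction prescription and are not properties of the response to curvature.

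In flat space we obtained the non-perturbative formula (\ref{MOM}) and the decoupling bound (\ref{bound}). We also showed that the graviton two-point function cannot give the $\MSb$ limit.

The results on the sphere, including the UV limit, concern the one-loop coefficient. The definition (\ref{def}) applies at any order, but we have not computed higher loops, which can add terms that grow with $\mu$ far above the electroweak scale. Gravity has been kept classical. The small value of $\rho_{phys}$ remains an input. We have shown that, once it is fixed, heavy particles do not destabilize it through the running.

\appendix

\section{Zeta function and large-mass expansion}\label{appA}

Put $w=z+q$, so that $\zeta(s)=\frac n3\sum_\nu(\nu^3-b\nu)(\nu^2+w)^{-s}$. We expand in $w$, treating separately the finitely many terms with $\nu^2\le|w|$, which contribute only their multiplicities at $s=0$. In terms of the Hurwitz function $\zeta_H$, the coefficient of $w^j$ is
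\begin{equation}
\frac n3\binom{-s}{j}\big[\zeta_H(2s+2j-3,a)-b\,\zeta_H(2s+2j-1,a)\big].
\end{equation}
For $j\ge1$ the binomial coefficient vanishes at $s=0$. Only the pole $\zeta_H(1+2s,a)\simeq1/(2s)$ can compensate for this, and it occurs for $j=1,2$. Hence
\begin{equation}
\zeta(0)=\frac n3\Big[\frac{w^2}4+\frac{bw}2+\zeta_H(-3,a)-b\,\zeta_H(-1,a)\Big],
\label{zeta0}
\end{equation}
which proves (\ref{zeta}). For a free Dirac fermion, $\zeta(0)=-\frac13z^2-\frac23z-\frac{11}{90}$.

The series for the digamma function gives
\begin{equation}
\Psi(w)=-\gamma_E+\sum_{\nu=a,a+1,\dots}\Big[\frac1{\nu-a+1}-\frac{\nu}{\nu^2+w}\Big].
\end{equation}
Since $-(w+b)\nu/(\nu^2+w)=-\nu+\nu(\nu^2-b)/(\nu^2+w)$, we find
\begin{equation}
\frac n6\,\pa_w^2\big[(w+b)\Psi(w)\big]=\sum_\nu\frac{d_\nu}{(\nu^2+w)^3}=\pa_w^3\big[-\tfrac12\zeta'(0)\big].
\end{equation}
Thus the $z$-derivative of the first term of $F$ in (\ref{zeta}) is $\frac n6(w+b)\Psi(w)$ plus a linear function. In the second term we write $\log(\bar\mu^2u)=\log z+\log(\bar\mu^2/M^2)$. Its derivative is $-\frac n{12}(w+b)\log z$ plus a combination of $z$, $1$ and $1/z$. This proves the first relation in (\ref{closed}).

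Stirling's series gives $\Psi(w)\sim\frac12\log w+\sum_{k\ge1}p_kw^{-k}$, with
\begin{equation}
(p_1,p_2,p_3)=\begin{cases}\big(-\frac1{24},-\frac7{960},-\frac{31}{8064}\big),&a=\frac12,\\[1mm]
\big(\frac1{12},\frac1{120},\frac1{252}\big),&a=1.\end{cases}
\end{equation}
It holds in a complex sector around the positive axis and can therefore be differentiated. The logarithm cancels in
\begin{equation}
\Psi(z+q)-\tfrac12\log z\sim\frac{\frac q2+p_1}{z}+\frac{-\frac{q^2}4-p_1q+p_2}{z^2}+\frac{\frac{q^3}6+p_1q^2-2p_2q+p_3}{z^3}+\dots
\end{equation}
Multiplying by $z+q+b$, the coefficient of $z^{-2}$ in $\Phi$ is $-\tau/12$, where
\begin{equation}
\tau=q^3+3bq^2+12(p_2+bp_1)\,q-12(p_3+bp_2).
\end{equation}
For spins $0$, $\frac12$ and $1$ this reads
\begin{align}
\tau_0&=q^3+\tfrac34q^2-\tfrac{17}{80}q+\tfrac{457}{6720},\nonumber\\
\tau_{1/2}&=q^3+3q^2+\tfrac{11}{10}q-\tfrac{31}{210},\\
\tau_1&=q^3+\tfrac{27}4q^2-\tfrac{97}{80}q+\tfrac{1633}{6720}.\nonumber
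\end{align}
Substituting $q=c-\frac94$, $q=c$ and $q=c-\frac14$ gives the last column of Table~\ref{tab}.

\section{Two-particle spectral densities}\label{appB}

Let $r=(1-4M^2/s)^{1/2}$. A two-particle state contributes $r/(16\pi^2)$ times its squared matrix element to a spectral density at $s>4M^2$. The square is summed over spins and averaged over angles, with a factor $\frac12$ for identical particles.

Up to a sign, the matrix elements of $\Theta$ are $2M^2+\eta s$ for a scalar, where $\eta=1-6\xi$, $M\bar uv$ for a Dirac fermion, and $2M^2\epsilon_1\!\cdot\epsilon_2$ for a real vector. Hence
\begin{equation}
\Delta_0^{S}=\frac{r(2M^2+\eta s)^2}{32\pi^2},\qquad
\Delta_0^{F}=\frac{M^2s\,r^3}{8\pi^2},\qquad
\Delta_0^{V}=\frac{r(s^2-4M^2s+12M^4)}{32\pi^2}.
\end{equation}
Expanding $r=1-2M^2/s-2M^4/s^2-\dots$ gives $C_{00}=(4-8\eta-2\eta^2)/(32\pi^2)$ for the scalar, which depends on $\xi$.

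With $x=4M^2/s$, the moments $\int ds\,\Delta_0/s^4$ reduce to $\int_0^1x^k\sqrt{1-x}\,dx=\frac23,\frac4{15},\frac{16}{105}$ for $k=0,1,2$. For $\xi=0$ we find
\begin{equation}
\int\frac{ds}{s^4}\,\big(\Delta_0^S,\Delta_0^F,\Delta_0^V\big)=\frac{(17,\,2,\,9)}{2240\,\pi^2M^2}.
\end{equation}
In the SM at $\xi=0$ the stress tensor has no term linear in the Higgs fluctuation, because $V'(v)=0$. The tree-level matrix elements are then the free ones. Counting three colors for the top quark and two real vectors for the $W$ gives (\ref{SMMOM}).

For spin 2 we contract $T_{ik}$ with a traceless tensor $\varepsilon_{ik}$ of unit norm in the center-of-mass frame, where $\mathbf p^2=sr^2/4$. The term proportional to $\xi$ drops out. The matrix elements are $2\varepsilon_{ik}p_ip_k$ for the scalar and $\varepsilon_{ik}p_k\,\bar u\gamma_iv$ for the fermion. We use
\begin{equation}
\sum_{\rm spins}(\bar u\gamma_iv)(\bar u\gamma_kv)^*=2s\,\delta_{ik}-8p_ip_k,\qquad
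\big\langle(\varepsilon_{ik}p_ip_k)^2\big\rangle=\frac{2\mathbf p^4}{15},\qquad
\big\langle\varepsilon_{ik}p_k\,\varepsilon_{il}p_l\big\rangle=\frac{\mathbf p^2}3 .
\end{equation}
The squares, including the symmetry factor, are $s^2r^4/60$ and $s^2(10r^2-4r^4)/60$. With a common normalization,
\begin{align}
\Delta_2^S&\propto s^2r^5=s^2-10M^2s+30M^4+\dots,\nonumber\\
\Delta_2^F&\propto s^2(10r^3-4r^5)=6s^2-20M^2s-60M^4+\dots
\end{align}
The coefficients of $M^4$ are in the ratio $-2$, as used in Sec.~\ref{flat}.

\end{document}
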